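\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}

\begin{document}

\title[Almost sure envelopes for cover times]{Almost Sure Envelopes for Cover Times of Brownian Motion in two dimensions}
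\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC_\eps$ be the $\eps$-covering time for Brownian motion on a closed surface of area $A$, and let $L=|\log\eps|$. Dembo, Peres, Rosen and Zeitouni proved that $\cC_\eps/L^2\to 2A/\pi$ almost surely. We find the almost sure size of the error in both directions. Write $\cC_\eps=\frac A\pi L(2L+\Theta(L))$. We show that $\Theta$ exceeds a nondecreasing function $f\ge1$ for arbitrarily large $L$ if and only if $\int^\infty f(L)e^{-f(L)}\,dL/L=\infty$, and that $\liminf(\Theta(L)+\log L)/\log\log L=-1$. In particular, the correction $\Theta(L)\sim-\log L$, known to hold in probability on the torus and the sphere, fails almost surely: the limit points of $\Theta(L)/\log L$ fill the interval $[-1,0]$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the almost sure rate of convergence in the cover time theorem of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}, on every closed surface.

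\subsection{Covering a surface at a given radius}
Let $M$ be a smooth, compact, connected Riemannian surface of area $A$, without boundary. Let $X$ be Brownian motion on $M$, with generator $\frac12\Delta$ and any starting point. The $\eps$-covering time is
\[
\cC_\eps=\sup_{x\in M}\ \inf\{t>0: d(X_t,x)<\eps\}.
\]
Define $\Theta(L)$ by
\[
\cC_{e^{-L}}=\frac A\pi\,L\,\bigl(2L+\Theta(L)\bigr).
\]
In this notation, \cite[Theorems 1.2 and 1.3]{DPRZ} state that $\Theta(L)=o(L)$ almost surely. This was the basis for the proof there of Aldous's conjecture on the lattice torus.

The law of $\Theta(L)$ for one large $L$ is now well understood. After work of Ding \cite{Ding} on lattices, Belius and Kistler \cite{BK} proved that $\Theta(L)/\log L\to-1$ in probability on the flat torus, and Abe \cite{Abe} obtained the lattice version. Belius, Rosen and Zeitouni \cite{BRZ2} showed that $\Theta(L)+\log L$ is tight on the round sphere. Most recently, Dembo, Rosen and Zeitouni \cite{DRZ} proved that on the flat torus it converges in law to a randomly shifted Gumbel variable. Limit laws for random walk are given by Louidor and Saglietti \cite{LS} for wired domains and by Zhou \cite{Zhou} for the torus. Deviation probabilities at a given scale are studied in \cite{CGPV,CP}.

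These refinements concern one radius at a time, whereas the theorem of \cite{DPRZ} follows a single path through all radii. To our knowledge its second order term has not been identified on any surface.

\subsection{Covering a surface at all radii}
A Brownian path meets exceptional radii at which coverage is unusually late, and others at which it is unusually early. Our first result describes the late side exactly.

\begin{theorem}\label{thm-test}
Let $f:[1,\infty)\to[1,\infty)$ be nondecreasing. Then
\[
\PP\bigl(\Theta(L)>f(L)\text{ for arbitrarily large }L\bigr)=
\begin{cases}0\\1\end{cases}
\text{according as}\quad
\int_1^\infty f(L)e^{-f(L)}\frac{dL}{L}\ \begin{cases}<\infty\\=\infty.\end{cases}
\]
In particular,
\begin{equation}\label{limsup}
\limsup_{L\to\infty}\frac{\Theta(L)}{\log\log L}=1
\quad\text{and}\quad
\limsup_{L\to\infty}\frac{\Theta(L)-\log\log L}{\log\log\log L}=2\qquad\text{a.s.}
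\end{equation}
\end{theorem}

So the Belius--Kistler correction disappears completely along a random sequence of radii. On the early side the path stays much closer to its typical behavior.

\begin{theorem}\label{thm-lil}
Almost surely,
\[
\liminf_{L\to\infty}\frac{\Theta(L)+\log L}{\log\log L}=-1.
\]
\end{theorem}

The closest earlier results of this type concern the minimum of a branching random walk. Hu and Shi \cite{HS} discovered its logarithmic almost sure fluctuations, and Hu \cite{Hu1,Hu2} proved an integral test on one side and an iterated logarithm law on the other. The test in \cite{Hu1} involves $\int e^{-f(t)}dt/t$, without our factor $f$. The difference arises because the first generations of a branching random walk are sampled once and for all. In the covering problem a smaller radius calls for a longer time, so the coarse scales are continually resampled.

\subsection{An overview of the method}
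As in \cite{DPRZ,BK,BRZ2}, we count crossings of concentric annuli. Around one center the counts form a critical Galton--Watson process, to which we apply curved barriers in the manner of Bramson \cite{Br}. The difficulty is to compare different centers and different times while losing only constant factors.

For the upper bounds we impose the barrier on smooth occupation times. An operator norm estimate shows that these are concentrated conditionally on all the crossings around one center (Lemma \ref{lem-conc}). This transfers the barrier to the counts, and it uses no symmetry of $M$.

For the divergent case of Theorem \ref{thm-test} we apply the second moment method to many radii together, as is done with generations in \cite{AS,Hu1}. Crossings which take place in disjoint regions, or at disjoint times, have exactly independent directions. We require the counts to vary slowly with the scale, so that the few scales at which two centers interact can be dropped.

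For the lower bound in Theorem \ref{thm-lil} we need control at every radius. We use the soft local times of Popov and Teixeira \cite{PT}, applied to cover times in \cite{CGPV}, to compare the path in many small discs with independent Poisson processes. At all times many discs have been visited unusually little, and they outnumber the discs whose Poisson process covers unusually fast.

We rely on two substantial earlier results, the barrier estimates of \cite{BRZ1} and the tightness theorem of \cite{BRZ2}. Both are stated where they are used.

Section \ref{sec-prelim} collects estimates on counts and occupation times. Section \ref{sec-upper} gives the upper bounds in both theorems, and Sections \ref{sec-late} and \ref{sec-all} give the lower bounds. Two lemmas are deferred to Sections \ref{sec-first} and \ref{sec-second}. The last section contains a corollary and open questions.

\section{Excursion counts and occupation times}\label{sec-prelim}

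Put $S(L)=(\pi\cC_{e^{-L}}/2A)^{1/2}$. This function is nondecreasing, and
\begin{equation}\label{theta}
\Theta(L)=4(S(L)-L)+2(S(L)-L)^2/L.
\end{equation}
From now on we multiply the metric by $\pi/A$. The area becomes $\pi$, and $2S(L)^2$ is the covering time for a fixed multiple of the radius $e^{-L}$. Let $\mu$ be the area measure divided by $\pi$, and let $\cE(g,h)=\frac12\int\nabla g\cdot\nabla h\,d\mu$. Positive constants $c,C$ may change from line to line. For $t\ge1$ the transition density of $X$ with respect to $\mu$ lies in $[c,C]$.

Fix finitely many isothermal charts, each defined on a neighborhood of $\{|z|\le10\}$, such that the images of $Q=[0,1]^2$ cover $M$. We work in one chart at a time. There $X$ is a planar Brownian motion run at a speed in $[c,C]$. For $|w|\le2$ let
\[
B_j(w)=\{|z-w|\le e^{-j}\},\qquad \Gamma_j(w)=\partial B_j(w),\qquad \cN_j=Q\cap\tfrac1{10}e^{-j}\Z^2 .
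\]
For $w\in Q$ let $w_j$ be a nearest point of $\cN_j$, so that $|w-w_j|\le e^{-j}/7$. A point $w\in\cN_L$ is {\bf $(L,s)$-late} if $X[0,2s^2]$ misses $B_L(w)$. There is an integer $\kappa$ such that, for large $L$,
\begin{align}
&X[0,2s^2]\text{ misses some }B_L(w)&&\Longrightarrow\quad S(L+\kappa)\ge s,\label{k1}\\
&\text{no chart has an $(L,s)$-late point}&&\Longrightarrow\quad S(L-\kappa)\le s.\label{k2}
\end{align}

We use the following form of Chernoff's bound. If $Z\ge0$ and $\E e^{\theta Z}\le C\exp(n\theta/(1-b\theta))$ for all $\theta<0$, then $\PP(\sqrt Z\le\sqrt n-r)\le Ce^{-r^2/b}$ for $r\ge0$. If the hypothesis holds for $0<\theta<1/b$, the same bound holds for $\PP(\sqrt Z\ge\sqrt n+r)$. (Take $1-b\theta=\sqrt n/(\sqrt n\mp r)$.)

\subsection{Occupation times}
Fix a probability measure with smooth density supported in $\{0.6<|z|<0.8\}$. For $k\ge1$ and $w\in Q$, let $\nu_{k,w}=V_{k,w}\,\mu$ be its image under $z\mapsto w+e^{-k}z$, and set
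\[
F_{k,w}(t)=\int_0^tV_{k,w}(X_u)\,du,\qquad \Phi_{k,w}(s)=\sqrt{F_{k,w}(2s^2)/2}.
\]
The mean zero Green function $G$ of $-\frac12\Delta$ with respect to $\mu$ satisfies $G(z,y)=-\log d(z,y)+O(1)$ and $|\nabla_zG|\le C/d(z,y)$; see \cite[Chapter 4]{Aubin}. Let $g_{k,w}=\int G(\cdot,y)\nu_{k,w}(dy)$. Then $|g_{k,w}|\le Ck$, $|\nabla g_{k,w}|\le Ce^k$, and
\begin{equation}\label{green}
\cE(g_{k,w},h)=\nu_{k,w}(h)-\mu(h),\qquad
\cE(g_{k,w},g_{k,v})=-\log(|w-v|\vee e^{-k})+O(1).
\end{equation}
By It\^o's formula,
\begin{equation}\label{ito}
F_{k,w}(t)=t+\cM^{k,w}_t+O(k),
\end{equation}
where $\cM^{k,w}$ is the martingale part of $g_{k,w}(X_t)$.

\begin{lemma}\label{lem-occ}
For any starting point, $\E(F_{k,w}(t)-t)^2\le C(kt+k^2)$. If the law of $X_0$ has density at most $C$, then for all $s\ge0$ and real $r$,
\begin{equation}\label{occtail}
\PP(\Phi_{k,w}(s)\le s-r)\le Ce^{2k-4r}.
\end{equation}
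\end{lemma}

\pf{Lemma \ref{lem-occ}}
We drop the indices. For $t\le1$, (\ref{ito}) and Kac's moment formula give $\E F(t)^2\le Ck^2$, hence $\E\cM_t^2\le Ck^2$. After time $1$, $\E\cM_t^2$ grows at rate at most $C\cE(g,g)\le Ck$. This proves the first claim.

Let $\lambda>0$. Since $\mu(h)=\nu(h)-\cE(g,h)$, the Cauchy--Schwarz inequality gives
\[
\mu(h)^2\le\bigl(\cE(g,g)+1/\lambda\bigr)\bigl(\cE(h,h)+\lambda\nu(h^2)\bigr).
\]
Combined with the Poincar\'e inequality $\mu(h^2)\le\mu(h)^2+C\cE(h,h)$, this shows that the spectrum of $-\frac12\Delta+\lambda V$ lies above $(k+C+1/\lambda)^{-1}$. By the Feynman--Kac formula,
\[
\E e^{-\lambda F(t)}\le C\exp\bigl(-t\lambda/(1+(k+C)\lambda)\bigr).
\]
For $r\ge0$ the probability in (\ref{occtail}) is therefore at most $Ce^{-2r^2/(k+C)}$, and we conclude using $r^2/b\ge2r-b$. For $r<0$ there is nothing to prove. \qed

\subsection{Excursion counts}
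Fix $w\in Q$ and suppose $X_0\notin B_0(w)$. Starting from the hitting time $\sigma_0$ of $\Gamma_0(w)$, record the successive visits of $X$ to different circles $\Gamma_j(w)$, $j\ge0$. We call the path between two consecutive records a {\bf step}, and the sequence of indices the {\bf walk} around $w$. A step from level $0$ leads to level $1$. A step from level $j\ge1$ leads to $j\pm1$ with probability $\frac12$ each, whatever the past. So the walk is a reflected simple random walk.

Let $\sigma_n$ be the time at which $X$ completes the $n$-th excursion of the walk from $0$. Let $T_j(n)$ be the number of steps from $j$ to $j+1$ by that time. Then $(T_j(n))_{j\ge0}$ is a Galton--Watson process with $n$ ancestors and offspring law $(2^{-i-1})_{i\ge0}$. Write $Y_j=\sqrt{T_j/2}$, and let $P_y$ be the law of this process when $Y_0=y$.

The generating function $\varphi_j$ of $T_j(1)$ satisfies $1/(1-\varphi_j(u))=j+1/(1-u)$. Hence one family survives to generation $j$ with probability $1/(j+1)$, and $\E e^{\theta T_j(n)}\le\exp(n\theta/(1-(j+1)\theta))$ for $\theta<1/(j+1)$. It follows that for $r\ge0$ and all $z$,
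\begin{equation}\label{gwtail}
P_y(\pm(Y_j-y)\ge r)\le e^{-2r^2/(j+1)},\qquad P_y(Y_j\le z)\le Ce^{2j-4(y-z)}.
\end{equation}
Completing the square shows that for $m\ge1$, $p\ge0$ and real $\theta$,
\begin{equation}\label{sum}
\sum_{i\in\theta+\Z}(1+|i|)^pe^{4i-2i_+^2/m}\le C_p\,m^{p+1}e^{2m}.
\end{equation}
From these we get
\begin{equation}\label{gwmom}
E_y\bigl[(1+|Y_j-y|)e^{4|Y_j-y|}\bigr]\le C(1+j)^2e^{2j},\qquad E_y\,e^{10|Y_j-y|}\le e^{C(1+j)}.
\end{equation}

Although $M$ has no rotational symmetry, the uniform measures on the circles are preserved.

\begin{lemma}\label{lem-unif}
Let $X_0$ be uniform on $\Gamma_j(w)$. Then $X$ hits $\Gamma_{j+1}(w)$ at a uniform point. For smooth $V$, the integral of $V(X_t)$ from time $0$ until the subsequent return to $\Gamma_j(w)$ has mean $\mu(V)$.
\end{lemma}

\pf{Lemma \ref{lem-unif}}
Let $h$ be $0$ on $B_{j+1}$, $1$ off $B_j$, and $j+1+\log|z-w|$ in between. Suppose $\frac12\Delta\phi=-V$ off $B_{j+1}$, and let $\bar\phi_i$ be the average of $\phi$ on $\Gamma_i$. Green's formula gives $\mu(hV)=\cE(h,\phi)=\bar\phi_j-\bar\phi_{j+1}$. Taking $V=0$ and arbitrary smooth boundary values proves the first claim. Taking zero boundary values shows that the inward journey contributes $\mu(hV)$. The same computation in $B_j$ shows that the outward journey contributes $\mu((1-h)V)$. \qed

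\begin{lemma}\label{lem-conc}
Let $X_0\notin B_0(w)$, let $V\equiv1$ or $V=V_{k,w_k}$ with $k\ge1$, and put $F(t)=\int_0^tV(X_u)du$. There is a probability vector $(\omega_j)_{j\ge0}$ such that for all $n\ge1$ and $r\ge0$,
\[
\PP\Bigl(\Bigl|\sqrt{F(\sigma_n)/2}-\Bigl(\sum_j\omega_jY_j^2\Bigr)^{1/2}\Bigr|\ge r\ \Big|\ \text{the walk around }w\Bigr)\le Ce^{-cr^2}.
\]
If $V\equiv1$ then $\omega_j\asymp e^{-2j}$. If $V=V_{k,w_k}$ then $\omega$ is supported on $\{k-1,k,k+1\}$.
\end{lemma}

\pf{Lemma \ref{lem-conc}}
For a step conditioned to have type $e=(j\to j\pm1)$, let $\zeta$ be the integral of $V$ along it. Let $m_e$ be the mean of $\zeta$ when the initial angle is uniform. If $V\equiv1$ then $m_e\asymp e^{-2j}$. The function $V_{k,w_k}\le Ce^{2k}$ is supported where $0.45<e^k|z-w|<0.95$. So in that case $m_e\asymp1$ for the four types starting at $k$ or $k+1$, and $\zeta=0$ for the others. In both cases Kac's formula shows that $\zeta/m_e$ has exponential tails, uniformly in the initial angle and in the types with $m_e>0$.

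On $L^2$ of the uniform measure on angles, define
\[
K_{e,\lambda}\phi(\theta)=\E^\theta\bigl[e^{\lambda\zeta}\phi(\text{final angle})\mid e\bigr].
\]
The Markov kernel $K_{e,0}$ preserves the uniform measure, by rotation invariance if $j\ge1$ and by Lemma \ref{lem-unif} if $j=0$. By Harnack's inequality its density lies in $[c,C]$. It therefore maps mean zero functions to mean zero functions, with norm at most $1-c$.

For $|\lambda|\le\lambda_0$ small, Cauchy--Schwarz gives $|(K_{e,\lambda}-K_{e,0})\phi|\le\beta\,(K_{e,0}\phi^2)^{1/2}$ pointwise, with $\beta=C|\lambda|m_e$. Thus $\|K_{e,\lambda}-K_{e,0}\|\le\beta$, and $K_{e,\lambda}$ is uniformly bounded from $L^2$ to $L^\infty$. Split $L^2$ into constants and mean zero functions. This gives
\[
\|K_{e,\lambda}\|\le\left\|\begin{pmatrix}\langle1,K_{e,\lambda}1\rangle&\beta\\ \beta&1-c+\beta\end{pmatrix}\right\|
\le\langle1,K_{e,\lambda}1\rangle+C\beta^2\le\exp(\lambda m_e+C\lambda^2m_e).
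\]

Put $\omega_j=m_{j\to j+1}+m_{j+1\to j}$ and $m=\sum_j\omega_jT_j(n)$. The probability of a type does not depend on the initial angle. So, given the walk, the Laplace transform of $F(\sigma_n)-F(\sigma_0)$ is obtained by applying the operators $K_{e,\lambda}$ along the walk to the function $1$. Also $F(\sigma_0)$ has an exponential tail, and the walk is independent of the path before $\sigma_0$. Hence
\[
\E[e^{\lambda(F(\sigma_n)-m)}\mid\text{walk}]\le Ce^{C\lambda^2m},\qquad|\lambda|\le\lambda_0 .
\]
A deviation $|F(\sigma_n)-m|\ge u$ thus has conditional probability at most $Ce^{-cu^2/(m+u)}$. Since $|\sqrt F-\sqrt m|\ge r$ forces $|F-m|\ge r(r\vee\sqrt m)$, the stated bound follows.

Finally, start one excursion from the uniform measure on $\Gamma_0$. Given the walk, every step then starts at a uniform angle. As $\E T_j(1)=1$, Lemma \ref{lem-unif} gives $\sum_j\omega_j=\mu(V)=1$. \qed

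\section{Upper bounds for covering times}\label{sec-upper}

Write $[j]_k=\min(j,|k-j|)$. Call an initial law {\bf regular} for a chart if it has density at most $C$ and gives no mass to $\{|z|\le5\}$. The first positive integer time $\tau$ at which $X$ is outside $\{|z|\le5\}$ has a geometric tail, and the law of $X_\tau$ is regular. Moreover, once $4s\ge\tau$,
\begin{equation}\label{shift}
\text{an $(L,s+1)$-late point for $X$ is $(L,s)$-late for $X_{\tau+\cdot}$}\,.
\end{equation}
In the next three lemmas the initial law is regular and $N,s$ are large integers. The first provides a barrier valid at all times of a given order.

\begin{lemma}\label{lem-good}
For $a\ge1$, let $\cG$ be the event that $\Phi_{k,w}(s)>s-k-a-k^{1/4}$ for all integers $s\in[N,2N]$, all $k\ge1$ and all $w\in\cN_k$. Then $\PP(\cG^c)\le Cae^{-4a}$.
\end{lemma}

\pf{Lemma \ref{lem-good}}
Fix $k,w$ and put $r=k+a+k^{1/4}$. Summing over $w$ and $k$, it suffices to show that
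\[
\PP\bigl(\Phi_{k,w}(s)\le s-r\text{ for some integer }s\in[N,2N]\bigr)\le Cre^{2k-4r}.
\]
If $r>N/2$, this follows from (\ref{occtail}) and a union bound. Otherwise cut $[N,2N]$ into $\lceil r\rceil$ equal intervals. Consider one of them, with right endpoint $s_1$, and stop at its first integer $s$ with $\Phi_{k,w}(s)\le s-r$, if there is one. By the Markov property and Lemma \ref{lem-occ}, with conditional probability at least $\frac12$,
\[
F_{k,w}(2s_1^2)\le2(s-r)^2+2(s_1^2-s^2)+CN\le2(s_1-r)^2+(C+4)N.
\]
Then $\Phi_{k,w}(s_1)\le s_1-r+C$, which has probability at most $Ce^{2k-4r}$ by (\ref{occtail}). \qed

\medskip
A barrier at the coarser scales improves (\ref{occtail}) by a ballot factor. This is the content of the next lemma, proved in Section \ref{sec-first}.

\begin{lemma}\label{lem-one}
Let $s/3\le k\le2s$, $w\in\cN_k$, $\rho\in[\frac12,2]$, $d\ge1$ and $0\le z\le d$. The event
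\[
\cA=\bigl\{\Phi_{j,w_j}(s)\ge\rho(k-j)-d-2[j]_k^{1/4}\text{ for }1\le j<k,\quad\Phi_{k,w}(s)\le z\bigr\}
\]
has probability at most $Cd^C\,k^{-1}(1+|s-\rho k|)\,e^{2k-4(s-z)}$.
\end{lemma}

\begin{lemma}\label{lem-count}
Let $s\in[N,2N]$, let $x,y,a$ be integers with $|x|\le\log N$ and $1\le y,a\le\log N$, and put $L=s-x$. There is an event $\cH$, on which no point is $(L,s)$-late, such that
\begin{align}
\PP(\cG\setminus\cH)&\le Cae^{-4x}/N,\label{count1}\\
\E\bigl[\#\{(L+y,s)\text{-late points}\};\,\cG\cap\cH\bigr]&\le Ca\,y^Ce^{4y-4x}/N.\label{count2}
\end{align}
\end{lemma}

\pf{Lemma \ref{lem-count}}
Put $b_j=s-j-a-j^{1/4}$ for $j\le L/2$, and $b_j=L-j-(L-j)^{1/4}$ for $L/2<j\le L$. Let $\cH$ be the event that $\Phi_{j,w}(s)>b_j$ for all $L/2<j\le L$ and $w\in\cN_j$. Since $b_L=0$, it excludes $(L,s)$-late points. Take $\rho=(s-a)/L$. As $|\rho-1|\le2(\log N)/L$, for large $N$ we have
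\[
b_j\ge\rho(L-j)-2[j]_L^{1/4},\qquad1\le j\le L.
\]
On $\cG\setminus\cH$, let $k=L-m>L/2$ be the first level at which some $w\in\cN_k$ has $\Phi_{k,w}(s)\le b_k$. For this $w$ the event $\cA$ occurs, with $d=2m+1$ and $z=m-m^{1/4}$. Here $s-\rho k=a+\rho m$, so Lemma \ref{lem-one} bounds its probability by
\[
C(1+m)^C\,aN^{-1}e^{-2k-4x-4m^{1/4}}.
\]
Summing over $w$ and $m$ gives (\ref{count1}). On $\cG\cap\cH$, an $(L+y,s)$-late point satisfies $\cA$ with $k=L+y$, $d=2y$ and $z=0$. This gives (\ref{count2}). \qed

\pf{Theorem \ref{thm-test}, convergent case}
Since $ue^{-u}$ decreases on $[1,\infty)$, the integral converges if and only if $\sum_if(2^i)e^{-f(2^i)}$ does. Suppose so, fix a large integer $K_0$, and set
\[
x_i=\min\bigl(\lfloor f(2^{i-1})/4\rfloor-K_0,\ \lfloor i/2\rfloor\bigr).
\]
This sequence increases to infinity, and $\sum x_ie^{-4x_i}<\infty$. Apply Lemma \ref{lem-good} and (\ref{count1}) with $N=2^i$ and $a=x=x_i$. The probability that there is an $(s-x_i,s)$-late point for some integer $s\in[N,2N]$ is at most $Cx_ie^{-4x_i}$. By the Borel--Cantelli lemma in each chart, (\ref{shift}) and (\ref{k2}), almost surely
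\[
S(s-x_i-\kappa)\le s+1\qquad\text{for all large $i$ and all integers }s\in[2^i,2^{i+1}].
\]
For large $L$ we can write $\lceil L\rceil=s-x_i-\kappa$ with such $i,s$, and then $L\ge2^{i-1}$. So $S(L)\le L+x_i+\kappa+2$. By (\ref{theta}), $\Theta(L)\le f(L)$ if $K_0$ is large enough. \qed

\pf{Theorem \ref{thm-lil}, upper bound}
We show that almost surely
\begin{equation}\label{early}
\Theta(L)\le-\log L-\log\log L+C\log\log\log L\qquad\text{for arbitrarily large }L.
\end{equation}
Let $y=\lfloor\frac14\log\log N-\frac12\log\log\log N\rfloor$ and $\Lambda=\lceil e^{4y}\rceil$. Let $a=\lceil K_0\log y\rceil$ and $x=a-\lfloor\frac14\log N\rfloor$. For integers $s\in[N,2N]$ put $L_s=s-x+y$. Let $E_s$ be the event that all charts together have at most $\Lambda$ points which are $(L_s,s+1)$-late. By Lemmas \ref{lem-good} and \ref{lem-count} and (\ref{shift}),
\[
\PP(E_s^c)\le Ca\,y^Ce^{-4a}+o(1).
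\]
For $K_0$ large this tends to $0$ uniformly in $s$. So with probability tending to $1$, at least $N/2$ of the events $E_s$ occur.

From any starting point, $X$ hits a given disc $B_{L_s}(w)$ within time $t=4N/\Lambda$ with probability at least $c/\Lambda$. Indeed, $\E F_{L_s,w}(t)\ge ct$ by the lower bound on the transition density. This functional vanishes until the disc is hit, and by (\ref{ito}) its expected growth from then on is at most $t+CL_s\le CN$.

When $E_s$ occurs, assign to each late point its own subinterval of $[2(s+1)^2,2(s+2)^2]$ of length $t$. Given the path up to time $2(s+1)^2$, all the corresponding discs are hit with probability at least $(c/\Lambda)^\Lambda\ge N^{-1/2}$. These attempts use disjoint time intervals for different $s$. Hence the probability that $N/2$ or more attempts are made and all fail is at most $(1-N^{-1/2})^{N/2}$.

By (\ref{k2}), with probability tending to $1$ there is $s\in[N,2N]$ with $S(L_s-\kappa)\le s+2$. Almost surely this happens for infinitely many $N$. Since
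\[
L_s-s=\tfrac14\log N+\tfrac14\log\log N-O(\log\log\log N),
\]
(\ref{early}) follows from (\ref{theta}). \qed

\section{Lower bound at exceptional radii}\label{sec-late}

Let $J$ be a finite set of large integers, and let $(x_i)_{i\in J}$ be integers such that
\begin{equation}\label{J}
\tfrac14\log i\le x_i\le\log i,\qquad1\le\sum_{i\in J}x_ie^{-4x_i}\le2.
\end{equation}
Let $\mathcal L$ be the set of integers in the blocks $[2^i,2^{i+1})$, $i\in J$. For $L$ in block $i$ put
\[
x=x_i,\quad n=2(L+x)^2,\quad n_0=\lfloor L^2/i\rfloor,\quad m_0=\lceil(\log i)^5\rceil,\quad q_L=\frac xL\,e^{-2L-4x}.
\]
For $w\in\cN_L$ write $Y_j=\sqrt{T_j(n)/2}$ and $U_j=Y_j-(L-j)$. We call $w$ {\bf $L$-successful}, and denote this event by $\cS(w,L)$, if
\begin{itemize}
\item[(S1)] $[j]_L^{1/4}\le U_j\le K(L-j)$ for $0\le j\le L$;
\item[(S2)] $|Y_{j+1}-Y_j|\le K+[j]_L^{1/8}$ for all $j\ge0$;
\item[(S3)] $|T_j(n_0)-n_0|\le L$ for $j\le m_0$;
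\item[(S4)] $|\sqrt{\sigma_n/2}-(L+x)|\le K'$ and $\sigma_{n_0}\ge n_0/K'$.
\end{itemize}
Condition (S1) includes $T_L(n)=0$. So if $w$ is $L$-successful, then $B_{L+1}(w)$ is unvisited at time $2(L+x-K')^2$. The following lemma is proved in Sections \ref{sec-first} and \ref{sec-second}.

\begin{lemma}\label{lem-mom}
There are constants $K,K',c,C,i_0$, not depending on $J$ or $(x_i)$, with the following property. If $\min J\ge i_0$ and $X_0\notin\{|z|<5\}$, then for all $L\in\mathcal L$ and $w\in\cN_L$,
\begin{gather}
\PP(\cS(w,L))\ge cq_L,\label{mom1}\\
\sum_{L'\in\mathcal L,\ L'\ge L}\ \sum_{w'\in\cN_{L'}}\PP\bigl(\cS(w,L)\cap\cS(w',L')\bigr)\le Cq_L.\label{mom2}
\end{gather}
\end{lemma}

\pf{Theorem \ref{thm-test}, divergent case}
Fix a large integer $K_0$ and put
\[
x_i=\max\bigl(\lceil f(2^{i+2})/4\rceil+K_0,\ \lceil\tfrac14\log i\rceil\bigr).
\]
Then $\sum x_ie^{-4x_i}=\infty$. This is clear if the first entry attains the maximum for all large $i$. Otherwise the $i$-th term exceeds $c(\log i)/i$ infinitely often, which suffices because the terms are nonincreasing. The terms with $x_i>\log i$ have a finite sum. So there are sets $J$ satisfying (\ref{J}) with $\min J$ as large as we like.

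Let $\mathcal O_\ell$ be the event that, for some $i\ge\ell$ and $L\in[2^i,2^{i+1})$, some disc $B_{L+1}(w)$ with $w\in\cN_L$ is unvisited at time $2(L+x_i-K')^2$. Let $\mathcal O=\bigcap_\ell\mathcal O_\ell$. Take a finite stopping time $\tau$ with $X_\tau\notin\{|z|<5\}$, and condition on $\cF_\tau$. The set $X[0,\tau]$ is compact and has zero area. So for all large $L$, at least half of the points $w\in\cN_L$ have $B_L(w)$ disjoint from it.

Choose $J$ far enough out for this to apply, with $\min J\ge\ell\vee i_0$. Let $Z$ count the pairs $(w,L)$ with $L\in\mathcal L$, $w$ as above, and $w$ $L$-successful for $X_{\tau+\cdot}$. By (\ref{J}) we have $\sum_{L\in\mathcal L}|\cN_L|q_L\asymp1$. Lemma \ref{lem-mom} gives
\[
\PP(\mathcal O_\ell\mid\cF_\tau)\ge\PP(Z>0\mid\cF_\tau)\ge\frac{\E[Z\mid\cF_\tau]^2}{\E[Z^2\mid\cF_\tau]}\ge c.
\]
The events $\mathcal O_\ell$ decrease, so $\PP(\mathcal O\mid\cF_\tau)\ge c$. Letting $\tau$ increase to infinity, L\'evy's zero--one law gives $\PP(\mathcal O)=1$. On $\mathcal O$, (\ref{k1}) and (\ref{theta}) show that for infinitely many $L$,
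\[
\Theta(L+1+\kappa)\ge4(x_i-K'-1-\kappa)>f(2^{i+2})\ge f(L+1+\kappa),
\]
provided $K_0>K'+1+\kappa$. \qed

\section{Lower bound at all radii}\label{sec-all}

In this section we complete the proof of Theorem \ref{thm-lil}. Write $\fm(\ell)=\ell-\frac14\log\ell$.

\subsection{Comparison with Poisson processes}
Let $\mathsf Q$ be the law of planar Brownian motion started uniformly on $\{|z|=e^{-2}\}$ and stopped on the unit circle. Let $\eta$ be a Poisson process of pairs (path, label) with intensity $\frac12\mathsf Q\otimes du$, $u>0$. Let $\eta(u)$ be the union of the paths with label at most $u$. A copy $\eta^w$ attached to $B_k(w)$ is placed there by the map $z\mapsto w+e^{-k}z$.

\begin{lemma}\label{lem-couple}
Let $k\ge1$ and let $B_k(w)$, $w\in\cW\subset Q$, be disjoint. Then $X$ can be coupled with independent copies $(\eta^w)_{w\in\cW}$ so that the following holds for each $w$, each large $N$ and $1\le D\le N$, with probability at least $1-Ce^{-cD^2}$. For all $t$ with $F_{k,w}(t)\le100N^2$,
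\begin{align}
\eta^w(F_{k,w}(t)-DN)\cap B_{k+2}(w)&\subset X[0,t],\label{inc1}\\
X[0,t]\cap B_{k+2}(w)&\subset\eta^w(F_{k,w}(t)+DN)\qquad\text{if }X_0\notin B_k(w).\label{inc2}
\end{align}
\end{lemma}

\pf{Lemma \ref{lem-couple}}
We use \cite[Proposition 4.1]{PT}, which says the following. Take a Poisson process of points $(z,u)$ with intensity $\lambda\otimes du$, and a probability density $g$ with respect to $\lambda$. Let $\xi$ be the least number such that the graph of $\xi g$ contains a point $(z,u)$ of the process. Then $z$ has law $g\lambda$, and $\xi$ is an independent standard exponential. The other points, lowered by $\xi g$, form a Poisson process of the same intensity, independent of $(z,\xi)$.

We take $\lambda$ to be half the uniform law on angles plus half a unit mass at an extra point $\dagger$. Marking the angles with independent Brownian paths gives $\eta^w$. After it first hits $\Gamma_k(w)$, the path $X$ makes cycles from $\Gamma_k$ to $\Gamma_{k+1}$ and back. Let $\varsigma_j$ be the end of the $j$-th cycle, with $\varsigma_0=0$, and let $\alpha_j$ be the angle at which that cycle reaches $\Gamma_{k+1}$. From there $X$ either reaches $\Gamma_k$ before $\Gamma_{k+2}$ (outcome $\dagger$), or first reaches $\Gamma_{k+2}$, at some angle $\theta$. The outcome has density $1$ at $\dagger$ and $\phi(\theta-\alpha_j)$ at $\theta$, where $\phi$ is a fixed smooth function of mean $1$.

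Construct $X$ chronologically, drawing each such outcome from what remains of the Poisson process of its disc. If the outcome is an angle, use its mark, time-changed, as the path from $\Gamma_{k+2}$ to $\Gamma_k$. Sample all other pieces from their conditional laws with independent randomness. The marks used in the first $n$ cycles at $w$ are exactly those whose labels lie on or below the graph of $\Lambda_n(\theta)=\sum_{j\le n}\xi_j\phi(\theta-\alpha_j)$. So it suffices to show that, with the stated probability,
\begin{equation}\label{slt}
|F_{k,w}(\varsigma_n)-n|\le DN/4\quad\text{and}\quad\sup_\theta|\Lambda_n(\theta)-n|\le DN/4\qquad\text{for all }n\le200N^2.
\end{equation}

Let $H_j$ be either $F_{k,w}(\varsigma_j)-F_{k,w}(\varsigma_{j-1})-1$, or $\xi_je^{-\mathrm il\alpha_j}-\mathbf 1_{l=0}$ for a fixed $l\in\Z$. Let $\cF_j$ record the construction up to time $\varsigma_j$. Given $\cF_{j-1}$, the variable $H_j$ has uniformly exponential tails. In the first case this follows from Kac's formula, since from the support of $V_{k,w}$ the path reaches $\Gamma_{k+1}$ before $\Gamma_k$ with probability at least $c$.

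By Lemma \ref{lem-unif} and the lower bound on the Poisson kernel of a disc, the angles of successive cycles approach the uniform law exponentially fast in total variation. Using Lemma \ref{lem-unif} again for the mean, we get $|\E[H_{j+i}\mid\cF_j]|\le Ce^{-ci}$. Therefore
\[
\sum_{j\le n}H_j+\sum_{i\ge1}\E[H_{n+i}\mid\cF_n]
\]
is a martingale within $O(1)$ of the first sum, and its increments have uniformly exponential tails. Bernstein's maximal inequality gives
\[
\PP\Bigl(\max_{n\le200N^2}\Bigl|\sum_{j\le n}H_j\Bigr|\ge rN\Bigr)\le Ce^{-c\min(r^2,rN)}.
\]
This proves the first half of (\ref{slt}). For the second, expand $\phi$ in a Fourier series, take $r=cD(1+|l|)$ for the $l$-th mode, and use $\sum_l(1+|l|)|\hat\phi(l)|<\infty$. \qed

\subsection{Discs with small occupation time}
Let $1\le k\le\log N$, and let $\cW\subset Q$ have at most $Ce^{2k}$ points. Consider the vector martingale $\cM=(\cM^{k,w})_{w\in\cW}$ and the matrix $\Sigma=(\cE(g_{k,w},g_{k,v}))_{w,v}$. Let $\tau$ be the first time at which the operator norm of $\langle\cM\rangle_t-2t\Sigma$ reaches $N^2$.

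Each entry of this matrix has the form $\int_0^t\phi(X_u)du-t\mu(\phi)$ with $|\phi|\le Ce^{2k}$. The function $\int G(\cdot,y)\phi(y)\mu(dy)$ and its gradient are $O(e^{2k})$. By It\^o's formula and Doob's inequality, the supremum of the entry over $t\le100N^2$ has mean square at most $Ce^{4k}N^2$. Hence
\begin{equation}\label{tau}
\PP(\tau\le100N^2)\le e^{Ck}N^{-2}.
\end{equation}
With (\ref{ito}) and the exponential inequality for continuous martingales, this gives
\begin{equation}\label{twosided}
\PP(|F_{k,w}(t)-t|\ge rN)\le Ce^{-cr^2/k}+e^{Ck}N^{-2},\qquad t\le100N^2,\ r\ge1.
\end{equation}

Let $\cW_k=Q\cap3e^{-k}\Z^2$. We need a quantitative form of a familiar fact about level sets of log-correlated Gaussian fields; compare \cite{Kahane,Dav}.

\begin{lemma}\label{lem-gauss}
Fix $0<\gamma<2$, $0<\beta<2-\gamma^2/2$ and $\epsilon>0$. Let $(\xi_w)_{w\in\cW_k}$ be centered Gaussian with covariance $-\log(|w-v|\vee e^{-k})+O(1)$. For large $k$, with probability at least $1-e^{-k}$, at least $e^{\beta k}$ points satisfy $\xi_w\ge(\gamma-\epsilon)k$.
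\end{lemma}

\pf{Lemma \ref{lem-gauss}}
All sums are over points of $\cW_k$. Fix a square $Q'\subset Q$. Put $W_w=\exp(\gamma\xi_w-\frac{\gamma^2}2\E\xi_w^2)$ and $Z=e^{-2k}\sum_{w\in Q'}W_w$. For fixed $w$ and $-1\le j\le k$, let $Z_j=e^{-2k}\sum_{v\in B_j(w)}W_v$, and let $\zeta_j$ be the average of $\xi_v$ over the same points. The variance of $\zeta_j$, and its covariance with each of these $\xi_v$, are $j+O(1)$. For $0<p\le\frac12$, H\"older's inequality gives
\[
\E Z_j^p\le\bigl(\E[Z_je^{-\gamma\zeta_j}]\bigr)^p\bigl(\E e^{\gamma p\zeta_j/(1-p)}\bigr)^{1-p}\le Ce^{-p(2+\gamma^2/2)j+\gamma^2p^2j}.
\]
By the Cameron--Martin formula, $\E[W_wZ^p]\le C\sum_je^{p\gamma^2j}\E Z_j^p$, which is bounded if $p$ is small. So $\E Z^{1+p}\le C$ while $\E Z\ge c$, and hence $\PP(Z\ge c)\ge c$.

The terms with $|\xi_w-\gamma k|>k^{2/3}$ contribute $o(1)$ to $\E Z$, and each other term is at most $e^{-(2-\gamma^2/2-o(1))k}$. Let $h_{Q'}$ be the $\lceil e^{\beta k}\rceil$-th largest value of $\xi$ on $Q'$. We have shown that $\PP(h_{Q'}\ge\gamma k-k^{2/3})\ge c$. As a function of underlying independent standard normals, $h_{Q'}$ is $O(\sqrt k)$-Lipschitz. Gaussian concentration thus gives $\E h_{Q'}\ge\gamma k-o(k)$.

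Now fix $m$ disjoint closed squares in $Q$, and let $\bar h$ be the average of the corresponding $h_{Q'}$. It is continuous and piecewise linear. On each piece it is an average of $m$ values $\xi_w$, one from each square, and such an average has variance at most $k/m+C_m$. By Gaussian concentration again, for large $k$,
\[
\PP(\bar h<(\gamma-\epsilon)k)\le\exp\bigl(-\epsilon^2k^2/(8(k/m+C_m))\bigr).
\]
This is at most $e^{-k}$ if $m$ is large enough. Finally, one of the $h_{Q'}$ is at least $\bar h$. \qed

\medskip
Fix $\delta\in(0,\frac1{10})$ and put
\begin{equation}\label{kdef}
k_N=\Bigl\lceil\frac{\log\log N}{4\delta(1-\delta)}\Bigr\rceil,\qquad K_N=e^{(4\delta-3\delta^2)k_N}.
\end{equation}
Note that $K_N/\log N\to\infty$.

\begin{lemma}\label{lem-thin}
Let $k=k_N$. For large $N$, the following holds with probability at least $1-(\log N)^{-2}$. For every real $s\in[N,5N]$, at least $K_N$ points $w\in\cW_k$ satisfy
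\[
\Phi_{k,w}(s)\le s-(1-\delta-\delta^2)k.
\]
\end{lemma}

\pf{Lemma \ref{lem-thin}}
Constants may depend on $\delta$. Take $\cW=\cW_k$ above, and let $\widetilde\cM$ be $\cM$ stopped at $\tau$. Fix $s$, and put $t=2s^2$ and $\Sigma_t=2t\Sigma+N^2I$. The matrix $\Sigma_t-\langle\widetilde\cM\rangle_t$ is nonnegative definite, and has norm at most $2N^2$ if $\tau>t$. With $\zeta$ an independent standard normal vector, set
\[
\Xi=\widetilde\cM_t+(\Sigma_t-\langle\widetilde\cM\rangle_t)^{1/2}\zeta .
\]
For each vector $\theta$ we have $\E\exp(\mathrm i\theta\cdot\widetilde\cM_t+\frac12\theta\cdot\langle\widetilde\cM\rangle_t\theta)=1$. So $\Xi$ is exactly Gaussian with covariance $\Sigma_t$. By (\ref{green}), Lemma \ref{lem-gauss} applies to $\xi=-\Xi/(2s)$ with $\gamma=2(1-\delta)$, $\beta=4\delta-3\delta^2$ and $\epsilon=\delta^2$. Except with probability $e^{-k}$, at least $K_N$ points therefore satisfy
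\[
\Xi_w\le-4s(1-\delta-\delta^2/2)k.
\]

As $s'$ ranges over $[s,s+N/k]$, the bracket of each coordinate of $\widetilde\cM$ at time $2s'^2$ grows by at most $CN^2$. So on $\{\tau>100N^2\}$, outside an event of probability $Ce^{2k-ck^2}$, we have $|\cM^{k,w}_{2s'^2}-\Xi_w|\le\delta^2kN$ for all these $s'$ and all $w$. By (\ref{ito}), the points found above then satisfy
\[
F_{k,w}(2s'^2)\le2s'^2-4s'(1-\delta-\delta^2)k,
\]
which implies the required bound at $s'$. Now cover $[N,5N]$ by $4k$ such intervals. The claim follows from (\ref{tau}) and $e^{-k}\le(\log N)^{-5/2}$. \qed

\subsection{Proof of the iterated logarithm law}
Let $p(\ell,s)$ be the probability that $\eta(2s^2)$ meets every closed disc of radius $e^{-\ell}$ with center in $\{|z|\le e^{-3}\}$.

\begin{lemma}\label{lem-boost}
There is $y_0$ such that, for all large integers $\ell$ and $y_0\le y\le\sqrt{\log\ell}$,
\[
p(\ell,\fm(\ell)-y)\le\exp(-y^{3/2}).
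\]
\end{lemma}

\pf{Lemma \ref{lem-boost}}
We use Lemma \ref{lem-couple} and (\ref{twosided}) with $N=\ell$. First we show that for some $K_1$ and all large $\ell$,
\begin{equation}\label{seed}
p(\ell,\fm(\ell)-K_1)\le1-c.
\end{equation}
As $p$ does not depend on $M$, we may work on the round sphere. There the main theorem of \cite{BRZ2} states that $S(L)-\fm(L)$ is tight as $L\to\infty$. By (\ref{k2}), for $s=\fm(\ell)-C$ some chart has an $(\ell+1,s)$-late point with probability at least $\frac12$. So for some chart and some $w\in\cN_4$, there is such a point in $B_4(w)$ with probability at least $c$. Apply (\ref{inc1}) and (\ref{twosided}) to the single disc $B_1(w)$, with $r=D$ a large constant. With probability at least $c/2$, the set $\eta^w(2s^2-2D\ell)$ misses a disc of radius $e^{-\ell-1}$ centered in $B_4(w)$. This gives (\ref{seed}).

Next let $w$ be the center of $Q$, and start $X$ outside $B_0(w)$. Put $s=\fm(\ell)-y/2$ and $k=\lceil\log y\rceil$. Choose a family of disjoint discs $B_k(v)\subset B_4(w)$, with cardinality of order $y^2$. Apply (\ref{inc2}) and (\ref{twosided}) with $r=D=y/4$. Outside an event of probability $Cy^2(e^{-cy^2/k}+y^C\ell^{-2})$,
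\[
X[0,2s^2]\cap B_{k+2}(v)\subset\eta^v\bigl(2(s+y/4)^2\bigr)\qquad\text{for all }v.
\]
For $y\ge y_0$ we have $s+y/4\le\fm(\ell+1-k)-K_1$. By (\ref{seed}) and independence, except with probability $e^{-cy^2}$, one of the sets on the right misses a disc of radius $e^{-\ell-1}$ centered in its $B_{k+3}(v)$. So $X[0,2s^2]$ misses such a disc centered in $B_4(w)$, except with probability $\frac12\exp(-y^{3/2})$.

Finally, couple $X$ with one Poisson process in $B_1(w)$. By (\ref{inc1}) and (\ref{twosided}) with the same $r$ and $D$,
\[
\eta^w\bigl(2(s-y/2)^2\bigr)\cap B_3(w)\subset X[0,2s^2]
\]
except with probability $Ce^{-cy^2}+C\ell^{-2}\le\frac12\exp(-y^{3/2})$. \qed

\pf{Theorem \ref{thm-lil}, lower bound}
Let $N=2^i$ and $k=k_N$. Couple $X$ with independent processes $\eta^w$ in the disjoint discs $B_k(w)$, $w\in\cW_k$. With $D=\delta^2k$, the conclusion of Lemma \ref{lem-couple} holds for all $w$ except with probability $Ce^{2k-c\delta^4k^2}\le(\log N)^{-2}$.

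For an integer $\ell\in[2N,4N]$, call $w$ {\bf $\ell$-fast} if $\eta^w(2(\fm(\ell)-\delta^2k)^2)$ meets every disc of radius $e^{-\ell-k}$ centered in $B_{k+3}(w)$. These events are independent over $w$. By Lemma \ref{lem-boost} their probabilities sum to at most $Ce^{2k}\exp(-\delta^3k^{3/2})\le1/e$. So the probability that $K_N/2$ or more points are $\ell$-fast is at most $e^{-K_N/2}\le N^{-3}$.

Thus, except with probability $C(\log N)^{-2}$, three things hold together: the coupling succeeds in all discs, the conclusion of Lemma \ref{lem-thin} holds, and for each $\ell$ fewer than $K_N/2$ points are $\ell$-fast. Given $\ell$, put
\[
s=\fm(\ell)+(1-\delta-3\delta^2)k\in[N,5N].
\]
Among the points provided by Lemma \ref{lem-thin}, choose $w$ which is not $\ell$-fast and has $X_0\notin B_k(w)$. For this point
\[
F_{k,w}(2s^2)+DN\le2(\fm(\ell)-2\delta^2k)^2+\delta^2kN\le2(\fm(\ell)-\delta^2k)^2.
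\]
By (\ref{inc2}), $X[0,2s^2]$ misses a disc of radius $e^{-\ell-k}$. So $S(\ell+k+\kappa)\ge s$ by (\ref{k1}).

The exceptional probabilities are summable in $i$. By the Borel--Cantelli lemma, (\ref{kdef}) and the monotonicity of $S$, almost surely
\[
S(L)\ge\fm(L)-\frac{1+3\delta}{4(1-\delta)}\log\log L-C\qquad\text{for all large }L.
\]
Now use (\ref{theta}) and let $\delta\downarrow0$. \qed

\section{First moment estimates}\label{sec-first}

We use two special cases of \cite[Theorem 1.1]{BRZ1}. That theorem is written for $\sqrt{2T_j}=2Y_j$, and we take its exponent $\eps$ to be $\frac14$. First, if $1\le y,z\le10k$, $0\le a\le y$ and $0\le b\le z$, then
\begin{multline}\label{brzup}
P_y\bigl(Y_j\ge a+(b-a)j/k-3[j]_k^{1/4}\text{ for }0<j<k,\ Y_k\in[z,z+1]\bigr)\\
\le C\,\frac{(1+y-a)(1+z-b)}k\,e^{-2(y-z)^2/k}.
\end{multline}
Second, if $k$ is large and $k+2\le y\le k+\sqrt k$, then
\begin{multline}\label{brzlow}
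P_y\bigl(k+1-j+2[j]_k^{1/4}\le Y_j\le C(k-j)\text{ for }0<j<k,\ Y_k\in[2,3]\bigr)\\
\ge c\,\frac{y-k}k\,e^{-2(y-2)^2/k}.
\end{multline}
We need to let the barrier in (\ref{brzup}) pass below zero, and to control the increments through
\[
R=\sup_{j\ge0}\bigl(|Y_{j+1}-Y_j|-[j]_k^{1/8}\bigr)_+ .
\]

\begin{lemma}\label{lem-bar}
Let $k\ge1$, $\rho\in[\frac12,2]$, $d\ge1$ and $0\le z\le d$. Put
\[
\cB=\{Y_j\ge\rho(k-j)-d-3[j]_k^{1/4}\text{ for }0\le j\le k,\ Y_k\le z\},\qquad
\Pi=\frac{1+|y-\rho k|}k\,e^{2k-4(y-z)}.
\]
Then $P_y(\cB)\le Cd^C\Pi$. If $k\ge4$, then also $P_y(\cB,R\ge r)\le Cd^Ce^{-r^2/2}\Pi$ for $r\ge0$.
\end{lemma}

\pf{Lemma \ref{lem-bar}}
If $|y-\rho k|+d\ge k/100$, the first claim follows from (\ref{gwtail}). Otherwise put $m=\lceil20d\rceil$, $k'=k-m$ and $\lambda(j)=\rho(k-j)-d-3m^{1/4}$. Then $k'\ge k/2$ and $\lambda(k')\ge1$. On $\cB$ we have $Y_j\ge\lambda(j)-3[j]_{k'}^{1/4}$ for $0\le j\le k'$.

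Let $z_i=\lambda(k')+i$ for integers $i\ge0$. The probability of this last barrier together with $Y_{k'}\in[z_i,z_i+1]$ is at most
\[
Cd\,(1+|y-\rho k|)(1+i)\,k^{-1}e^{2k'-4(y-z_i)}.
\]
This follows from (\ref{brzup}) for $i\le k$, and from (\ref{gwtail}) for $i>k$. Given this event, $Y_k\le z$ has probability at most $\exp(-2(z_i-z)_+^2/(m+1))$. Summing over $i$ by (\ref{sum}) proves the first claim.

For the second claim, write $\Delta_j=|Y_{j+1}-Y_j|$. It suffices to show that for $q\ge0$,
\begin{equation}\label{jump}
P_y(\cB,\Delta_j\ge q)\le C(d+[j]_k)^Ce^{-q^2/2}\,\Pi,
\end{equation}
since we can then take $q=r+[j]_k^{1/8}$ and sum over $j$. By (\ref{gwtail}), given the first $j$ generations, $\Delta_j\ge q$ has probability at most $2e^{-q^2}$. This settles the case $j\ge k$.

Suppose $j+1\le k/2$. Apply the first claim from generation $j+1$ on, with $d+3(j+1)^{1/4}$ in place of $d$. Given the first $j+1$ generations, $\cB$ has probability at most
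\[
C(d+j)^C\,\Pi\,e^{-2j}\,(1+|Y_j-y|)e^{4|Y_j-y|}\,(1+\Delta_j)e^{4\Delta_j}.
\]
Integrating over $\{\Delta_j\ge q\}$ and using (\ref{gwmom}) gives (\ref{jump}).

Suppose finally that $k/2<j+1\le k$, and put $m=k-j$. Apply the first claim up to generation $j$. For an integer $z'\ge1$, the barrier up to $j$ together with $Y_j\in[z'-1,z']$ has probability at most $C(d+m+z')^C\,\Pi\,e^{4(z'-z)-2m}$. Given this, the probability that $\Delta_j\in[q',q'+1]$ and $Y_k\le z$ is at most
\[
2e^{-q'^2}\exp\bigl(-2(z'-z-q'-2)_+^2/m\bigr).
\]
By (\ref{sum}), the sum of the products over $z'$ is at most $C(d+m+q')^Ce^{4q'-q'^2}\Pi$. Summing over $q'=q,q+1,\dots$ gives (\ref{jump}). \qed

\medskip
Let $\bar Y_j$ denote the quantity $(\sum_i\omega_iY_i^2)^{1/2}$ of Lemma \ref{lem-conc}, for $V\equiv1$ if $j=0$ and for $V=V_{j,w_j}$ if $j\ge1$. Minkowski's inequality and the description of the weights give
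\begin{equation}\label{ybar}
|\bar Y_j-Y_j|\le\Bigl(\sum_i\omega_i(Y_i-Y_j)^2\Bigr)^{1/2}\le C\bigl(1+R+[j]_k^{1/8}\bigr).
\end{equation}

\pf{Lemma \ref{lem-one}}
Let $t=2s^2$. By (\ref{occtail}) at time $t-1$ and the bound on the transition density,
\[
\PP(\cA,\ X_t\in B_{k/2}(w))\le Ce^{-k}e^{2k-4(s-z)}.
\]
So we may add the condition $X_t\notin B_{k/2}(w)$.

We first pass from a fixed time to a fixed number of excursions. For an integer $y\ge1$ write $\sigma=\sigma_{2y^2}$. Put $\hat\Phi_0=\sqrt{\sigma/2}$ and $\hat\Phi_j=\sqrt{F_{j,w_j}(\sigma)/2}$ for $j\ge1$. Let $\cA_y$ be the event that $\hat\Phi_0\ge s$ and that the inequalities defining $\cA$ hold for the $\hat\Phi_j$.

The event that $y$ is the least positive integer with $\sigma_{2y^2}\ge t$ is determined at time $t$. On it, the path from $t$ to $\sigma$ consists of the rest of the current excursion and at most $4y$ further ones. If $X_t\notin B_{k/2}(w)$, this part avoids $B_k(w)$ with conditional probability at least $\frac12(1-1/k)^{4y}$. In that case $F_{k,w}$ does not change after time $t$, while the other functionals can only grow. Hence
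\begin{equation}\label{toexc}
\PP(\cA,\ X_t\notin B_{k/2}(w))\le2\sum_{y\ge1}e^{Cy/s}\,\PP(\cA_y).
\end{equation}

Fix $y$, let $Y_j=\sqrt{T_j(2y^2)/2}$, and put $R'=\max_{0\le j\le k}(|\hat\Phi_j-\bar Y_j|-[j]_k^{1/8})_+$. By Lemma \ref{lem-conc}, $\PP(R'\ge r\mid\text{walk})\le Ce^{-cr^2}$. Suppose $r\le R\vee R'<r+1$ for an integer $r\ge0$. By (\ref{ybar}),
\[
|\hat\Phi_j-Y_j|\le C(1+r)+[j]_k^{1/4},\qquad0\le j\le k.
\]
On $\cA_y$ it follows that $y\ge s-C_1(1+r)$, and that $\cB$ occurs with $d$ and $z$ both increased by $C_1(1+r)$. (For the barrier at $j=0$, use $Y_0\ge Y_1-R$.) Since $\cB$ depends only on the walk, Lemma \ref{lem-bar} and the conditional bound on $R'$ give
\[
\PP(\cA_y)\le Cd^C\,\frac{1+|y-\rho k|}k\,e^{2k-4(y-z)}\sum_{r\ge0:\ y\ge s-C_1(1+r)}e^{Cr-cr^2}.
\]
Insert this in (\ref{toexc}), and sum first over $y$ and then over $r$. \qed

\pf{(\ref{mom1})}
Apply (\ref{brzlow}) with $k=L-1$ and $y=L+x$. On that event $T_{L-1}\le18$, so $T_L=0$ with conditional probability at least $2^{-18}$. Thus (S1) has probability at least $c_1q_L$, with the same $c_1$ for all large $K$. By Lemma \ref{lem-bar} with $k=L$, $\rho=d=1$ and $z=0$, the probability that (S1) holds and (S2) fails is at most $Ce^{-K^2/2}q_L$. Fix $K$ so that this is below $c_1q_L/4$.

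If (S3) fails at $j$, then $|\sqrt{T_j(n_0)}-\sqrt{n_0}|\ge\sqrt i/3$. By (\ref{gwtail}), (S3) fails with probability at most $Cm_0e^{-ci/m_0}$. Condition on the first $m_0$ generations of all $n$ families. By Lemma \ref{lem-bar}, the conditional probability of (S1) is at most
\[
CL^{-1}(1+|U_{m_0}|)e^{-2(L-m_0)-4U_{m_0}}\le Cm_0\,q_L\,e^{5|Y_{m_0}-Y_0|}.
\]
By Cauchy--Schwarz and (\ref{gwmom}), the probability that (S1) holds and (S3) fails is at most $e^{Cm_0-ci/m_0}q_L$. This is below $c_1q_L/4$ for large $i$.

Conditions (S1)--(S3) depend only on the walk. When they hold, (\ref{ybar}) gives $|\bar Y_0-(L+x)|\le C$. Also $\sum_j\omega_jT_j(n_0)\ge cn_0$ for the weights of $V\equiv1$. By Lemma \ref{lem-conc}, (S4) then has conditional probability at least $\frac12$ if $K'$ is large. \qed

\section{Second moment estimates}\label{sec-second}

For each center and each level $j\ge1$, list the directions of the successive steps from level $j$, and call them {\bf coins}. The count $T_j$ is the number of inward coins at level $j$ before the $T_{j-1}$-th outward one. So $T_k$ and the coins at levels above $k$ determine all later counts. Coins of different centers are independent as long as their steps do not overlap in time.

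\begin{lemma}\label{lem-coin}
Let $\alpha_l\le\beta_l$ be countably many stopping times. Suppose that, whenever $\alpha_l<\infty$, the interval $[\alpha_l,\beta_l]$ is a step from a level $j_l\ge1$ around a center $v_l$, where $j_l$ and $v_l$ are deterministic. Suppose also that these intervals have disjoint interiors. Let $\xi_l=\pm1$ be the direction of the step if $\alpha_l<\infty$, and an auxiliary independent fair sign otherwise. Then the $\xi_l$ are independent fair signs.
\end{lemma}

\pf{Lemma \ref{lem-coin}}
Let $Z^l_t$ be the increment of $-\log|X-v_l|$ over $[\alpha_l,\beta_l]\cap[0,t]$. These are bounded continuous martingales which start at $0$ and have vanishing covariations. Any finite product of distinct ones is therefore a martingale. So $\E\prod_{l\in I}\xi_l=\E\prod_{l\in I}Z^l_\infty=0$ for every finite nonempty $I$. \qed

\medskip
For $k\le L$ and real $u$, let $\cI_{w,L}(k,u)$ be the following event for the coins of $w$ at levels $k+1,\dots,L$: there is a value of $T_k$ for which $U_k\ge u$, and for which the resulting counts satisfy $U_j\ge0$ for $k\le j\le L$ and $T_L=0$. Allowing any such value costs only a constant factor.

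\begin{lemma}\label{lem-inner}
We have
\[
\PP(\cI_{w,L}(k,u))\le C\,\frac{1+u_+}{1+L-k}\,e^{-2(L-k)-4u_+}.
\]
\end{lemma}

\pf{Lemma \ref{lem-inner}}
Put $\ell=L-k$. If $\ell=0$ the event requires $u\le0$, and the bound is trivial. Let $\ell\ge1$. The counts generated from $T_k=n'$ are the totals of the first $n'$ families in an i.i.d.\ sequence of Galton--Watson families. The least $n'$ which realizes the event is a stopping time for this sequence.

Suppose $y-1<\sqrt{n'/2}\le y$ for an integer $y\in[\ell+u_+,4\ell]$. The next $2y^2-n'\le4y$ families all die by generation $\ell$ with probability at least $e^{-16}$, and adding them preserves the lower barrier. By Lemma \ref{lem-bar}, this case has probability at most $C\ell^{-1}(1+y-\ell)e^{2\ell-4y}$. The sum over $y$ is within the stated bound.

Otherwise $\sqrt{n'/2}\ge y_*:=\max(4\ell,\ell+u_+)$. Then the first $\lceil2y_*^2\rceil$ families die by generation $\ell$, which has probability at most $e^{-2y_*^2/(\ell+1)}\le e^{-4y_*}\le e^{-4\ell-4u_+}$. \qed

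\pf{(\ref{mom2})}
We first note that for $0\le j\le L$,
\begin{equation}\label{outer}
\E\bigl[(1+U_j)e^{-4U_j};\ \text{(S1) holds up to level }j\bigr]\le C(1+[j]_L)^C\,\frac{1+L-j}L\,xe^{-2j-4x}.
\end{equation}
For $j\le L/2$ this follows from (\ref{gwmom}), since $U_j=x+j+Y_j-Y_0$. For $j>L/2$, split according to $z=\lceil Y_j\rceil\le C(L-j)$, and apply Lemma \ref{lem-bar} with $k=j$, $\rho=1$ and $d=z\vee1$.

Now fix $(w,L)$ and $(w',L')$ with $L\le L'$. Primes mark quantities belonging to $(w',L')$. Let $k\ge1$ be the least integer with $|w-w'|>e^{1-k}$, or $L$ if that is smaller. Put $k^-=(k-4)_+$. Since $|w-w'|\le e^{2-k}$, at most $Ce^{2(L'-k)}$ points $w'\in\cN_{L'}$ give the same $k$. Consider three families of coins:
\begin{enumerate}
\item those of $w$ at levels $1,\dots,k^-$;
\item those of $w$ at levels $k+1,\dots,L$;
\item those of $w'$ at levels $k+1,\dots,L'$.
\end{enumerate}
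The steps of the first family avoid the interior of $B_{k-3}(w)$, which contains $B_k(w)$ and $B_k(w')$. The steps of the other two lie in $B_k(w)$ and $B_k(w')$ respectively. These discs are disjoint unless $k=L$, and in that case the second family is empty. By Lemma \ref{lem-coin} the three families are independent.

Let $\mathcal D$ be the event that (S1) holds up to level $k^-$ and that $\cI_{w,L}(k,\,U_{k^-}-C(1+[k]_L^{1/8}))$ occurs. By (S2), $\cS(w,L)\subset\mathcal D$ for a suitable $C$. The event $\mathcal D$ depends only on the first two families. Lemma \ref{lem-inner} and (\ref{outer}) give
\begin{equation}\label{D}
\PP(\mathcal D)\le Cq_L\exp\bigl(C[k]_L^{1/8}\bigr).
\end{equation}
By (S1) and (S2), $\cS(w',L')\subset\cI_{w',L'}(k,u')$, where $u'=\max([k]_{L'}^{1/4},\,x'-Ck^2)$. Note that $[k]_L\le[k]_{L'}$. Using independence, (\ref{D}) and Lemma \ref{lem-inner}, the total contribution to (\ref{mom2}) of all $w'$ with given $L'$ and $k$ is at most
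\begin{equation}\label{crude}
Cq_L\,\frac{e^{-2u'}}{1+L'-k}.
\end{equation}
We sum this over three ranges of $(L',k)$, and treat a fourth separately.

\smallskip\noindent{\it Case 1: $k>L'/2$.}
The total is at most $Cq_L\sum_{L'\ge L}\sum_{k\le L}e^{-2(L'-k)^{1/4}}\le Cq_L$.

\smallskip\noindent{\it Case 2: $m_0'\le k\le L'/2$.}
The block $i'$ contributes at most $Cq_L\sum_{k\ge m_0'}e^{-2k^{1/4}}\le Cq_L/i'^2$, which is summable in $i'$.

\smallskip\noindent{\it Case 3: $k<m_0'$ and $i'-i\le\log i'$.}
Here $u'=\max(k^{1/4},x'-Ck^2)\ge cx'^{1/8}$, and $x'\ge(i'-i)/4$ by (\ref{J}). So the block $i'$ contributes at most $Cq_L\exp(-c(i'-i)^{1/8})$, which is again summable.

\smallskip\noindent{\it Case 4: $k<m_0'$ and $i'-i>\log i'$.}
Now (\ref{crude}) is too weak, and we use the resampling of the coarse scales. If both points are successful, (S4) gives $\sigma_n\le C4^i\le c4^{i'}/i'\le\sigma'_{n_0'}$ for $i_0$ large.

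Let $\tau$ be the first of the times $\sigma'_l$, $l\ge n_0'$, which is at least $\sigma_n$. Introduce a fourth family, consisting of the coins of $w'$ at levels $1,\dots,k^-$ for steps after $\tau$. In the first family, replace the coins of steps after $\sigma_n$ by auxiliary ones; this does not change $\mathcal D$. The first and fourth families are now separated in time. The fourth is separated in space from the second and third, as the first is. By Lemma \ref{lem-coin} all four are independent.

Let $\widetilde T_j=2\widetilde Y_j^2$, $j\le k^-$, be the counts around $w'$ during the $n'-n_0'$ excursions after $\tau$. They depend only on the fourth family. If both points are successful, then $\tau=\sigma'_{n_0'}$, and (S3) gives
\[
T'_{k^-}(n')+L'\ge\widetilde T_{k^-}+n_0'.
\]
The map $y\mapsto(y^2+n_0'/2)^{1/2}$ is $1$-Lipschitz and sends $\widetilde Y_0$ to $Y_0'$. Also $Y'_{k^-}\ge L'/2$ by (S1). Hence $Y'_{k^-}\ge Y_0'-|\widetilde Y_{k^-}-\widetilde Y_0|-1$, and (S2) gives
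\[
U'_k\ge\tilde u:=x'+k-|\widetilde Y_{k^-}-\widetilde Y_0|-Ck^{1/8}.
\]
So $\cS(w,L)\cap\cS(w',L')\subset\mathcal D\cap\cI_{w',L'}(k,\tilde u)$. By independence, (\ref{D}), Lemma \ref{lem-inner} and (\ref{gwmom}), the contribution of given $L'$ and $k$ is at most
\[
Cq_L\,e^{Ck^{1/8}}\,\frac{\E[(1+|\tilde u|)e^{-4\tilde u}]}{L'}\le Cq_L\,e^{Ck^{1/8}-2k}\,\frac{x'e^{-4x'}}{L'}.
\]
The sum over $k$ and $L'$ is at most $Cq_L\sum_{i'\in J}x_{i'}e^{-4x_{i'}}\le Cq_L$, by (\ref{J}). This completes the proof of Lemma \ref{lem-mom}. \qed

\section{Complements and unsolved problems}

\begin{enumerate}
\item Every second order coefficient between the two extremes occurs along some sequence of radii.

\begin{corollary}\label{cor}
Almost surely, the set of limit points of $\Theta(L)/\log L$ as $L\to\infty$ is $[-1,0]$.
\end{corollary}

\pf{Corollary \ref{cor}}
By (\ref{limsup}) and Theorem \ref{thm-lil}, the upper and lower limits are $0$ and $-1$. Since $\cC_{e^{-L}}$ is nondecreasing in $L$, the function $\Theta(L)/\log L$ has no downward jumps. So it takes every intermediate value on each descent. \qed

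\item We have not obtained an integral test for the lower envelope. The bound (\ref{early}) has error $O(\log\log\log L)$, while the matching bound of Section \ref{sec-all} has error $o(\log\log L)$. We expect, but have not proved, that a test would involve the small deviations of the random shift in the limit law of \cite{DRZ}, since that shift is also resampled as time grows.

\item On the lattice tori $\Z_n^2$, an almost sure statement requires a coupling of the walks for different $n$. A natural one projects a single walk on $\Z^2$ to every torus. The geometry then changes with $n$, so our theorems do not transfer by strong approximation. What are the almost sure envelopes of the cover times under this coupling?
\end{enumerate}

\end{document}
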